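# Boundary orbits of wandering domains: a short proof by adding areas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Osborne and Sixsmith proved that almost every boundary point of a wandering domain of a transcendental entire function, in the sense of harmonic measure, has the same ω-limit set as the interior points. We prove this in under a page, by writing down one explicit harmonic function and adding the areas of disjoint sets. The proof shows more: the spherical distances between the boundary orbit and an interior orbit have summable fourth powers, and a variant gives summable squares. It also applies to arbitrary wandering domains of meromorphic functions, a case left open by Martí-Pete, Rempe and Waterman. We deduce the Osborne–Sixsmith theorems on the set of points that neither escape nor have bounded orbit.

## 1. Introduction

Let $f$ be a transcendental entire function, with Fatou set $F(f)$ and Julia set $J(f)$. A component $U$ of $F(f)$ is a *wandering domain* if the sets $f^n(U)$, $n\ge0$, lie in distinct components of $F(f)$. Write $\Lambda(z,f)$ for the set of subsequential limits of $(f^n(z))$ in the Riemann sphere $\widehat{\mathbb C}$. This set is the same for all $z$ in a wandering domain $U$, and is then denoted by $\Lambda(U,f)$. (This classical fact is reproved in Remark 1.)

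Boundaries and closures are taken in $\mathbb C$. We write $\chi$ for the chordal metric, $\mathbb D$ for the unit disc and $dA$ for area measure.

The central result of Osborne and Sixsmith is the following.

**Theorem A** ([OS, Theorem 1.5]; Theorem 1.3 in the journal version). *If $U$ is a wandering domain of a transcendental entire function $f$, then*
$$\{z\in\partial U:\Lambda(z,f)\neq\Lambda(U,f)\}$$
*has harmonic measure zero relative to $U$.*

### Previous results

Rippon and Stallard [RS11, Theorem 1.1] proved Theorem A when $\Lambda(U,f)=\{\infty\}$. The proof in [OS] extends their method and has three parts.

1. Multiply connected domains are treated separately, using a theorem from [RS05] on the escape of their closures.
2. For simply connected domains, a lemma shows that if an interior orbit stays in a disc, then almost every boundary orbit eventually stays in a larger disc. It uses a comparison of harmonic measures in different domains, Harnack's inequality, subordination of harmonic measure and a Borel–Cantelli argument.
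3. The two inclusions between $\Lambda(z,f)$ and $\Lambda(U,f)$ are proved separately, by applying the lemma to two doubly indexed families of spherical discs.

The strongest earlier result I know is due to Martí-Pete, Rempe and Waterman [MRW, Theorem 1.11]. For $z_0\in U$, call $z\in\partial U$ *maverick* if $\chi(f^n(z),f^n(z_0))\not\to0$. They prove that the maverick points have harmonic measure zero. They note in their introduction that their proof also works for meromorphic functions when the orbit of $U$ consists of simply connected components. They describe the general meromorphic case as plausible but requiring further investigation.

Benini, Evdoridou, Fagella, Rippon and Stallard [BEFRS, Theorem C] prove a related Euclidean statement for holomorphic maps $F_n:U\to U_n$ between simply connected domains. It needs the hypothesis $\sum_n\operatorname{dist}(F_n(z_0),\partial U_n)^{1/2}<\infty$.

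### What is new

The main contribution is a direct proof of the following statement, which contains Theorem A and [MRW, Theorem 1.11].

**Theorem 1.** *Let $U$ be a wandering domain of a transcendental entire function $f$. Let $z_0\in U$, and let $\omega$ be harmonic measure for $U$ at $z_0$. Then*
$$\int_{\partial U}\ \sum_{n=1}^\infty\chi\big(f^n(z),f^n(z_0)\big)^4\,d\omega(z)<\infty .$$
*In particular, for $\omega$-almost every $z\in\partial U$ we have $\chi(f^n(z),f^n(z_0))\to0$, and hence $\Lambda(z,f)=\Lambda(z_0,f)$.*

The proof is in Section 2. It replaces all three parts above by a single inequality. Its tools are Poisson's equation and the definition of harmonic measure. It has no case distinction, no covering and no passage to subsequences, and it uses no theorem of complex dynamics.

The later sections are not needed for Theorem 1. Section 3 extends it to all wandering domains of meromorphic functions and lowers the exponent from 4 to 2. I know of no earlier proof of the summability or of the general meromorphic case. Section 4 derives the other main results of [OS].

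Three ideas are borrowed. That disjointness of the iterated domains should give a convergent series is due to Rippon and Stallard [RS11], who add lengths of disjoint arcs on a circle. Bounding a boundary mean of a holomorphic function by the area of its image, counted without multiplicity, goes back to Alexander, Taylor and Ullman [ATU]. Making a subharmonic function harmonic by adding a potential is the device of the Riesz decomposition. The proofs use no result from [RS11], [ATU], [OS] or [MRW].

## 2. The proof

We use two textbook facts.

**(P) Poisson's equation** [GT, Lemma 4.2]. If $g$ is bounded and smooth on a bounded domain $V\subset\mathbb C$, then $w\mapsto\int_V g(\zeta)\log|w-\zeta|\,dA(\zeta)$ is $C^2$ in $V$, with Laplacian $2\pi g$.

**(H) Harmonic measure** [Ra, Definition 4.1.1 and Theorem 4.3.3]. Let $U\subset\mathbb C$ be a domain whose complement contains a disc, with harmonic measure $\omega$ at $z_0$. Let $\varphi\geq0$ be a bounded Borel function on $\partial U$. If $u\ge0$ is harmonic in $U$ and $\liminf_{z\to\xi}u(z)\ge\varphi(\xi)$ for all $\xi\in\partial U$, then
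$$\int_{\partial U}\varphi\,d\omega\le u(z_0).$$

Fact (H) is part of Perron's definition of the solution of the Dirichlet problem, since $u$ is an upper function for $\varphi$. If $U$ is unbounded, one assigns the boundary value $0$ at $\infty$.

**Lemma 2.** *Let $V\subset\mathbb D$ be a domain and let $a\in V$. There is a harmonic function $h$ on $V$ such that*
$$h(w)\ge|w-a|^4\quad(w\in V),\qquad h(a)\le\frac8\pi\operatorname{area}(V).$$

*Proof.* Put
$$h(w)=|w-a|^4+\frac8\pi\int_V|\zeta-a|^2\log\frac{2}{|w-\zeta|}\,dA(\zeta).$$
Since $\Delta|w-a|^4=16|w-a|^2$, fact (P) gives $\Delta h=0$ in $V$. The integrand is non-negative because $|w-\zeta|<2$, so $h(w)\geq|w-a|^4$. At $w=a$, with $t=|\zeta-a|$, the integrand is
$$t^2\log(2/t)\le t^2(2/t-1)=2t-t^2\le1 .\qquad\blacksquare$$

*Proof of Theorem 1.* Choose $r>0$ with $\{|z-z_0|\le r\}\subset U$, and put
$$M(z)=\frac r{z-z_0},\qquad F_n=M\circ f^n\quad(n\ge1).$$
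The domains $f^n(U)$, $n\geq 1$, are disjoint from each other and from $U$. So the sets $V_n=F_n(U)$ are pairwise disjoint domains in $\mathbb D$. Each $F_n$ is meromorphic in $\mathbb C$ and bounded on $U$, so it is bounded and continuous on $\overline U$.

Let $h_n$ be the function of Lemma 2 for $V_n$ and $a_n=F_n(z_0)$. Then $h_n\circ F_n$ is harmonic in $U$ and is at least $|F_n-a_n|^4$ there. By (H),
$$\int_{\partial U}|F_n-a_n|^4\,d\omega\le h_n(a_n)\le\frac8\pi\operatorname{area}(V_n).\tag{1}$$
The areas add up to at most $\pi$. By monotone convergence,
$$\int_{\partial U}\sum_{n=1}^\infty|F_n-a_n|^4\,d\omega\le8.\tag{2}$$
The Möbius map $M^{-1}$ is Lipschitz on the sphere. Hence $\chi(f^n(z),f^n(z_0))\le L\,|F_n(z)-a_n|$, with $L$ independent of $n$ and $z$, and the integral in the theorem is finite.

The series in the theorem therefore converges for almost every $z$, so its terms tend to $0$. Two sequences in $\widehat{\mathbb C}$ whose distance tends to $0$ have the same subsequential limits. $\blacksquare$

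This completes the proof of Theorem A.

**Remark 1.** For $z\in U$, Harnack's inequality in $U$ gives
$$|F_n(z)-a_n|^4\le h_n(F_n(z))\le C(z)\,h_n(a_n)\to0,$$
with $C(z)$ independent of $n$. So the same functions show that $\Lambda(U,f)$ is well defined.

**Remark 2.** The function $h_n$ is built on the image $V_n$ and then pulled back to $U$. This is why the degree of $f^n|_U$, the connectivity of the domains and the regularity of their boundaries play no role.

## 3. Two extensions

**Theorem 3.** *Theorem 1 holds for every wandering domain of a transcendental meromorphic function $f:\mathbb C\to\widehat{\mathbb C}$. In particular, its maverick points have harmonic measure zero.*

*Proof.* Let $P$ be the set of points sent to $\infty$ by some iterate of $f$. It is countable and disjoint from $U$. Countable sets have harmonic measure zero [Ra, Theorem 4.3.6], so almost every boundary orbit is defined.

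Each $F_n$ is holomorphic in $U$ and continuous at every point of $\partial U\setminus P$. Apply (H) with $\varphi=|F_n-a_n|^4$ on $\partial U\setminus P$ and $\varphi=0$ on $\partial U\cap P$. This gives (1), and the rest of the proof is unchanged. $\blacksquare$

The exponent 4 was chosen to make Lemma 2 immediate. A few more lines give the exponent 2.

**Theorem 4.** *Theorems 1 and 3 hold with $\chi^2$ in place of $\chi^4$.*

*Proof.* Let $V$ and $a$ be as in Lemma 2, and write $\operatorname{area}(V)=\pi\rho^2$. It suffices to find a harmonic $h$ on $V$ with $h(w)\ge|w-a|^2$ and $h(a)=4\rho^2$. The argument of Section 2 then gives $\int\sum_n|F_n-a_n|^2\,d\omega\le4$ in place of (2).

The function
$$k(w)=\frac1\pi\int_{\mathbb D\setminus V}\frac{dA(\zeta)}{w-\zeta}$$
is holomorphic in $V$. The mean of $1/(w-\zeta)$ over the circle $|\zeta|=t$ is $1/w$ if $t<|w|$, and $0$ if $t>|w|$. Hence $\frac1\pi\int_{\mathbb D}\frac{dA(\zeta)}{w-\zeta}=\bar w$ for $w\in\mathbb D$. For $w\in V$ it follows that
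$$|\bar w-k(w)|\le\frac1\pi\int_V\frac{dA(\zeta)}{|w-\zeta|}\le\frac1\pi\int_{|\zeta-w|<\rho}\frac{dA(\zeta)}{|w-\zeta|}=2\rho .$$
The second inequality holds because the disc has the same area as $V$, and the integrand is larger inside the disc than outside it.

Now put
$$h(w)=4\rho^2+2\operatorname{Re}\big[(w-a)(k(w)-\bar a)\big].$$
This function is harmonic in $V$, and $h(a)=4\rho^2$. With $t=|w-a|$,
$$h(w)\ge4\rho^2+2t^2-4\rho t=t^2+(t-2\rho)^2\ge t^2.\qquad\blacksquare$$

Up to a constant factor, the resulting estimate for each $F_n$ is the inequality of [ATU]. Approximating $\bar w$ by a Cauchy transform in this way is H. Alexander's method; see [AS].

## 4. Points that neither escape nor have bounded orbit

In this section $f$ is transcendental entire. Let $I(f)$ be the set of points whose orbits tend to $\infty$, let $K(f)$ be the set of points with bounded orbits, and put
$$BU(f)=\mathbb C\setminus(I(f)\cup K(f)).$$
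These three sets are completely invariant. The set $\Lambda(z,f)$ determines which of them contains $z$: we have $z\in I(f)$ exactly when $\Lambda(z,f)=\{\infty\}$, and $z\in K(f)$ exactly when $\infty\notin\Lambda(z,f)$.

**Corollary 5** ([OS, Theorems 1.1(a) and 1.3, Corollary 1.4]). *Let $U$ be a Fatou component of $f$.*

*(a) If $U$ meets $BU(f)$, then $U$ is wandering, $U\subset BU(f)$, and $\partial U\setminus BU(f)$ has harmonic measure zero.*

*(b) If $U$ is wandering and $\partial U\cap BU(f)$ has positive harmonic measure, then $U\subset BU(f)$.*

*(c) Every component of $BU(f)$ meets $J(f)$.*

*Proof.* By the classification of periodic Fatou components [Be, Theorem 6], an orbit in an eventually periodic component is bounded or tends to $\infty$. So a component that meets $BU(f)$ is wandering.

If $U$ is wandering, then all points of $U$ and almost all points of $\partial U$ have the same limit set, by Theorem 1 and Remark 1. They therefore lie in the same one of $I(f)$, $K(f)$ and $BU(f)$. This proves (a) and (b).

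For (c), suppose that a component $C$ of $BU(f)$ meets a Fatou component $U$. The point $\infty$ has harmonic measure zero, so (a) provides a point $\xi\in\partial U\cap BU(f)$. The set $U\cup\{\xi\}$ is connected and lies in $BU(f)$. Hence $\xi\in C\cap J(f)$. $\blacksquare$

We finish with the connectedness theorem of [OS]. For parts (b) and (c), Baire's theorem replaces the separation lemma and the coding of orbits used there. Part (a) follows the argument of [OS], which they credit to Eremenko.

**Theorem 6** ([OS, Theorem 1.2]).

*(a) If $f$ has no multiply connected Fatou component, then all components of $\overline{BU(f)}$ are unbounded. Otherwise they are all bounded.*

*(b) Either $BU(f)\cap J(f)$ is connected, or every neighbourhood of every point of $J(f)$ meets uncountably many of its components.*

*(c) The same alternative holds for $BU(f)$.*

*Proof.* We use the following standard properties of $J=J(f)$; see [Be]. It is perfect, unbounded and completely invariant. Moreover, there is a set $E$ with at most one point such that
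$$p\in f^n(D)\ \text{ for all large } n,\quad\text{whenever $p\in\mathbb C\setminus E$ and $D$ is an open disc meeting $J$.}\tag{3}$$

Let $W$ be a non-empty relatively open subset of $J$, and let $m\geq1$. By (3), the set $\bigcup_{n\ge m}f^{-n}(W)$ is relatively open and dense in $J$. Intersect these sets over all $m$ and all $W$ in a countable base. This gives a dense $G_\delta$ subset $R$ of $J$ whose points satisfy $\Lambda(z,f)\supset J$ (compare [BD, Lemma 1]). Since $J$ is unbounded, $R\subset BU(f)$.

*Parts (b) and (c).* Let $X$ be $BU(f)\cap J$ or $BU(f)$. Suppose that some open disc $D$ meeting $J$ meets only countably many components of $X$. We show that $X$ is connected.

These components cover $R\cap D$, which is not meagre in $J$. So for one of them, say $C$, there is an open disc $D'$ with $\emptyset\ne D'\cap J\subset\overline C$. Components of $X$ are closed in $X$, so $X\cap J\cap D'\subset C$.

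Let $p,q\in(X\cap J)\setminus E$. By (3) and complete invariance, both lie in $f^n(X\cap J\cap D')$ for some $n$. Thus both lie in the connected set $f^n(C)\subset X$. It follows that a single component of $X$ contains $(X\cap J)\setminus E$. This set is dense in $J$, so that component contains all of $X\cap J$. Every component of $X$ meets $J$, trivially in case (b) and by Corollary 5(c) in case (c). Hence $X$ is connected.

*Part (a).* The set $Y=\overline{BU(f)}$ contains $\overline R=J$. If $Y$ meets a Fatou component $U$, then $\overline U\subset Y$ by Corollary 5(a). So every component of $Y$ meets $J$.

A bounded component of a closed plane set is surrounded by a Jordan curve in the complement of that set. If $Y$ has a bounded component, such a curve lies in $F(f)$ and surrounds a point of $J$. It therefore lies in a multiply connected Fatou component.

Conversely, let $U$ be a multiply connected Fatou component. By Baker's theorem [Ba, Theorem 3.1], $f^n\to\infty$ locally uniformly in $U$, and there is a closed curve $\gamma\subset U$ such that $f^n(\gamma)$ winds around $0$ for all large $n$. These curves lie in the open sets $f^n(U)\subset I(f)$, so they miss $Y$. They tend to $\infty$, so each point of $Y$ is separated from $\infty$ by one of them. Hence all components of $Y$ are bounded. $\blacksquare$
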